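# An Alexander–Hirschowitz theorem for Gaussian mixtures and invariant varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all but finitely many pairs $(n,d)$ with $d\ge 6$, we prove that every secant variety of the moment variety of $n$-variate Gaussians of order $d$ has the expected dimension. Thus a general mixture is algebraically identifiable exactly when the parameter count allows it. The method applies to a broad class of invariant varieties. It proves the Baur–Draisma–de Graaf conjecture for all but finitely many Grassmannians $\mathrm{Gr}(q,n)$ with $4\le q\le n/2$, and it determines the generic rank of $(\mathbb C^n)^{\otimes q}$ for all but finitely many $(n,q)$ with $q\ge4$. We also prove that $3k$ moments rationally identify $k$-mixtures of univariate Gaussian, gamma or inverse Gaussian distributions.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P(V)$ be an irreducible nondegenerate variety with affine cone $\hat X$, and put
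$$N=\dim V,\qquad m=\dim \hat X=\dim X+1.$$
A *tangent space* means the $m$-dimensional tangent space $T_p\subset V$ to $\hat X$ over a smooth point $p\in X$.

We call $X$ *$k$-nondefective* if $\dim \mathrm{Sec}_k(X)=\min(km,N)-1$. By Terracini's lemma, this means that $k$ general tangent spaces are independent or span $V$. We call $X$ *nondefective* if this holds for every $k$. It suffices to check the *critical values* $k=\lfloor N/m\rfloor$ and $k=\lceil N/m\rceil$. Finally, $X$ is *$k$-identifiable* if a general sum of $k$ points of $\hat X$ determines its summands up to order.

If $X$ is the moment variety of a family of distributions, then $\mathrm{Sec}_k(X)$ is the moment variety of its $k$-mixtures. For $km\le N$, nondefectivity says that the moments determine a general mixture up to finitely many choices (*algebraic identifiability*). Identifiability says that they determine it up to relabelling (*rational identifiability*).

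### What was known

**One variable.** The moment surfaces of the Gaussian distribution [ARS] and of the gamma and inverse Gaussian distributions [HRSY] are nondefective. Rational identifiability was known from $3k+2$ moments [LAR, HRSY] and conjectured from $3k$ [AFS, LAR, HSY]. Henriksson, Ranestad, Seccia and Yu [HRSY] single out this conjecture and a second, larger problem: to prove nondefectivity in higher dimensions, where Terracini's classification of defective surfaces has no known analogue.

**Several variables.** The Gaussian moment variety $\mathcal G_{n,d}$ records all moments of order at most $d$ of $n$-variate Gaussians. For $d\ge 2$ it has
$$N=\binom{n+d}{d},\qquad m=\binom{n+2}{2}.$$
Améndola, Ranestad and Sturmfels [ARS] found many defective cases with $d=3,4$, and proposed extending the Alexander–Hirschowitz theorem [AH] to these varieties. They conjectured that $\mathcal G_{2,d}$ is never defective. Blomenhofer [B] obtained an asymptotically optimal range of $k$ for moments of order six.

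**Invariant varieties.** Blomenhofer and Casarotti [BC] proved that an invariant variety in an irreducible representation is $k$-nondefective whenever $|k-N/m|\ge m$. They applied this to Grassmannians, Segre varieties and Gaussian moments of order exactly $d$. Their theorem leaves open a window around the critical values, and those values decide the generic rank and the exact threshold for identifiability. The window has been closed for particular families, including Veronese varieties [AH], $n\times n\times n$ tensors [Li], products of lines [CGG], and Segre–Veronese varieties with all degrees at least three [ABGO].

### Results

**Theorem A.** *Let $d\ge2$. The variety $\mathcal G_{n,d}$ is nondefective in each of the following cases:*

1. *$n\le2$;*
2. *$n=3$ and $d\ge 11$;*
3. *$n\ge4$ and $N\ge 2m(2m+1)(n+1)$.*

*In these cases it is $k$-identifiable whenever $(k+1)m\le N$. If $n\ge2$ and $N\ge 3m^4$, it is $k$-identifiable whenever $km<N$.*

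The inequality in case 3 holds for $n\ge n_0(d)$, where:

| $d$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14, 15 | $\ge16$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $n_0(d)$ | 706 | 61 | 25 | 15 | 11 | 8 | 7 | 6 | 5 | 4 |

So $\mathcal G_{n,d}$ is nondefective for **every $n$ when $d\ge16$**, and for **all but finitely many $(n,d)$ with $d\ge6$**. The last assertion of Theorem A covers all but finitely many pairs with $n\ge 2$ and $d\ge 9$. The case $n=1$ is from [ARS], and the case $n=2$ is their Conjecture 2. For $n=2,3$ we use known theorems on triple points; the main work is case 3.

The general theorem needs only a local hypothesis.

> **(J)** We have $m\ge3$, and there is a holomorphic germ $\varphi(a,b,w_1,\dots,w_{m-3})$ with values in $\hat X$ such that the following $3m+1$ vectors are independent at the origin:
> $$\partial_a^i\partial_b^j\varphi\quad(i+j\le3),\qquad \partial_{w_l}\varphi,\quad \partial_a\partial_{w_l}\varphi,\quad\partial_b\partial_{w_l}\varphi\quad(1\le l\le m-3).$$

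**Theorem B.** *Let $V$ be an irreducible representation of a connected algebraic group $G$. Let $X\subset \mathbb P(V)$ be an irreducible $G$-stable variety satisfying* (J).

1. *If $N\ge15m^3$, then $X$ is nondefective. In particular, its generic rank is $\lceil N/m\rceil$.*
2. *If $N\ge 15m^4$ and the dual variety of $X$ is a hypersurface, then $X$ is $k$-identifiable whenever $km<N$.*

Some local hypothesis is necessary: $\mathbb P^1\times\mathbb P^1$ embedded in bidegree $(2,2e)$ is defective for every $e\ge1$.

**Corollary.** *The following varieties are nondefective whenever $N\ge15m^3$:*

* *Segre varieties of any format;*
* *Grassmannians in the Plücker embedding;*
* *the varieties of $h$-th powers of forms of degree $e$ in $n$ variables, with $h,n\ge3$.*

*If $N\ge 15m^4$, then Grassmannians are $k$-identifiable for all $k<N/m$. The same holds for Segre varieties in which no factor has dimension larger than the sum of the dimensions of the others.*

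In this range, the corollary proves the conjectures of Abo–Ottaviani–Peterson [AOP], Baur–Draisma–de Graaf [BDG] and Ottaviani [LORS, Conjecture 1.2]. It gives nondefectivity for all but finitely many of the varieties $\mathrm{Gr}(q,n)$ with $4\le q\le n/2$ and $(\mathbb P^{n-1})^q$ with $q\ge4$. For $q\ge5$ it also gives identifiability at every subgeneric rank, again with finitely many possible exceptions.

**Theorem C.** *Fix constants $c_1=c_2=1,c_3,c_4,\dots$, and consider the two-parameter family with cumulants $\kappa_j=c_j\mu^j\nu^{j-1}$. Its moment surfaces are nondefective, and its $k$-mixtures are rationally identifiable from the first $3k$ moments.*

This includes the Gaussian ($c_j=0$ for $j\ge3$), gamma ($c_j=(j-1)!$) and inverse Gaussian ($c_j=(2j-3)!!$) families, so it proves the $3k$ conjecture. One cannot replace $3k$ by $3k-1$, as Pearson's equation of degree nine for two Gaussians shows (see [AFS]).

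The multivariate classification is not complete. Our theorems leave open $d=5$ for $n\ge3$, finitely many pairs with $6\le d\le 15$, and the exact defects for $d\le4$. They do not reach $\mathrm{Gr}(3,n)$ or tensors of order three.

### The method

We let the points collide in groups of two or three. The possible limits of the tangent spaces of one group contain a *pencil*, meaning all subspaces between fixed spaces $T'\subset E$ with $\dim E/T'=2$. General members of pencils have maximal rank as soon as the spaces $T'$ are independent and the spaces $E$ span. Each group thus supplies one dimension of slack in both directions. With enough groups, an approximate theorem for $T'$ and $E$ gives an exact theorem for $X$.

The approximate theorem comes from the stationarity argument of Ådlandsvik, Nenashev and Blomenhofer–Casarotti [Å, N, BC]. Collisions of fat points are an established tool (see [GO]). What is new is the use of pencils of limits to close the window, and a relative form of stationarity that reaches Gaussian moments of order six.

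## 2. Hessians and the $3k$ conjecture

If $s\in V^*$ vanishes on $T_p$, its restriction to $X$ has a Hessian at $p$, well defined up to scale. The following criterion is due to Chiantini and Ciliberto [CC1, CC2]. We include a proof of the form we need.

**Lemma 1.** *Suppose that $k$ general tangent spaces do not span $V$. Take general $p_1,\dots,p_k\in X$ and a general $s$ vanishing on all $T_{p_i}$.*

1. *If the Hessian of $s$ at some $p_i$ is degenerate, then $s$ is tangent to $X$ along a curve through one of the points.*
2. *Otherwise the $T_{p_i}$ are independent and $X$ is $k$-identifiable.*

*Proof.* The tuples $(p_1,\dots,p_k,s)$ form a vector bundle $I$ over the open set where $\sum T_{p_i}$ has maximal dimension. Let $\pi:I\to V^*$ be the projection. Choose local lifts $v_i$ of the points to $\hat X$, and let $H_i$ be the Hessians. The tangent space to $I$ is given by
$$\dot s(v_i)=0,\qquad \dot s(\partial_\alpha v_i)+H_i(\dot p_i,\partial_\alpha)=0\quad\text{for all }i,\alpha .$$
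Hence $\ker d\pi=\bigoplus\ker H_i$. If this is nonzero, the fibre of $\pi$ has positive dimension by generic smoothness. This proves (1).

Suppose all $H_i$ are nondegenerate. Then $\operatorname{im}d\pi$ contains $(\sum T_{p_i})^\perp$, and it restricts onto $\bigoplus (T_{p_i}/\mathbb Cv_i)^*$. Therefore $\operatorname{im}d\pi=\langle v_1,\dots,v_k\rangle^\perp$. The general points $v_i$ are independent, so the $T_{p_i}$ are independent too. In particular $km<N$.

The sum map on $\hat X^k$ is now generically finite. Thus any other decomposition $\sum w_j$ of a general sum $\sum v_i$ varies locally holomorphically with the $v_i$, and Terracini's lemma gives $\sum T_{[w_j]}=\sum T_{p_i}$. Differentiating $s(w_j)=0$ along $I$ gives $\dot s(w_j)=0$. So $w_j\in\langle v_1,\dots,v_k\rangle$.

Since $km<N$, we have $k\le \operatorname{codim}X$. By the general trisecant lemma, the span of the $p_i$ meets $X$ only in those points. Hence the $w_j$ are a permutation of the $v_i$. ∎

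To verify the hypothesis of (2), it suffices to find one configuration of $k$ independent tangent spaces and one $s$ vanishing on them whose Hessian at $p_1$ is nondegenerate. Indeed, $I$ is irreducible and symmetric in the points. Such a configuration also gives the conclusion for every smaller $k$.

**Proof of Theorem C.** The $r$-th moment is $\mu^rb_r(\nu)$, where $b_r$ is a polynomial with $b_r(0)=1$. On $\mu\ne0$ the first two moments recover $(\mu,\nu)$, so these are coordinates on an open subset of the moment surface. A nonzero polynomial $f(z)=\sum_{r\le d} a_rz^r$ defines the hyperplane section
$$F(\mu,\nu)=\sum_r a_r\mu^rb_r(\nu)=\mathbb E f(\mu Z).$$
Here $\mathbb E$ is the linear functional with $\mathbb EZ^r=b_r(\nu)$.

We claim that every multiple component of $F=0$ lies in the fixed curve $\mu\prod_{r\le d}b_r(\nu)=0$.

Write $\nu=\eta^2$ and $Z=1+\eta W$. The cumulants of $W$ are $0,1,c_3\eta,c_4\eta^2,\dots$. Its moments are therefore polynomials in $\eta$, and at $\eta=0$ they are the moments of a standard Gaussian $W_0$.

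Let $\rho\neq0$ be a root of $f$ of multiplicity $h$, and substitute $\mu=\rho(1+\eta\xi)$. Then $\mu Z=\rho+\rho\eta(\xi+W+\eta\xi W)$, so
$$\eta^{-h}F\longrightarrow \frac{\rho^hf^{(h)}(\rho)}{h!}\,\mathbb E(\xi+W_0)^h\qquad(\eta\to0).$$
The limit is a nonzero multiple of the Hermite polynomial $\mathrm{He}_h(i\xi)$, which has $h$ distinct roots. Thus $F(\cdot,\nu)$ has $h$ distinct roots near $\rho$ for all small $\nu\ne0$.

Let $e$ and $D$ be the lowest and highest degrees occurring in $f$. We have shown that $F/\mu^e$, which has degree $D-e$ in $\mu$, has $D-e$ distinct roots for all small $\nu\neq0$. A repeated irreducible factor of $F$ is therefore $\mu$ or $\nu-\nu_0$. In the second case $b_D(\nu_0)=0$. This proves the claim.

General points avoid the fixed curve, so case (1) of Lemma 1 cannot occur. Whenever $k$ general tangent spaces fail to span $V$, they are independent and the surface is $k$-identifiable. This proves nondefectivity. For $d\ge3k$ they cannot span, since $N=d+1>3k$. ∎

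## 3. Translates and pencils

In this section $G$ is a connected algebraic group acting irreducibly on $V$. We do not assume that $G$ preserves $X$.

Fix a nonzero subspace $T\subset V$. For $g\in G^j$, put $M_j(g)=g_1T+\dots+g_jT$. We write $M_j$ when $g$ is general. For a subspace $C\subset V$, define
$$\Phi_j(C)=\{v\in V: v\in C+M_j(g)\text{ for general }g\}.$$
This is a subspace, stable under the stabilizer of $C$ in $G$. Choosing a basis shows that $\Phi_j(C)\subset C+M_j(g)$ for general $g$. In particular, if $\Phi_j(0)\neq0$, then $M_j=V$ by irreducibility.

**Lemma 2 (stationarity).** *Let $C\subset Y$ be fixed subspaces, and put $a_j=\dim\big(Y\cap(C+M_j)\big)$. If $a_j=a_{j+1}$, then $Y\cap(C+M_j)\subset\Phi_j(C)$.*

*Proof.* Put $F(g)=Y\cap(C+M_j(g))$. By hypothesis, adding one more general translate does not change this space. So $F(g)$ is unchanged when one entry of $g$ is replaced by a new general element: both spaces equal the one formed from all $j+1$ elements. Replacing the entries one at a time gives $F(g)=F(g')$ for general $(g,g')$. Thus $F$ is generically constant. ∎

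For $C=0$ this is the argument of [BC]. The next lemma is a form of their theorem.

**Lemma 3.** *Let $\tau=\dim T$.*

* *(a) If $(c-1)\tau+\binom\tau2<N$, then $c$ general translates of $T$ are independent.*
* *(b) If $(c+1)\tau-\binom\tau2>N$, then $c$ general translates of $T$ span $V$.*
* *(c) If $Y$ is a fixed subspace of dimension $y$ and $(c+y-1)\tau<N$, then $Y\cap M_c=0$.*

*Proof.* By Lemma 2, once $\dim(Y\cap M_j)$ is positive, it increases strictly until $M_j=V$. If $Y\cap M_c\ne0$, it follows that $M_{c+y-1}=V$. This proves (c).

Now take $Y=T$ and $a_j=\dim(T\cap M_j)$. Then $\dim M_{j+1}-\dim M_j=\tau-a_j$. The $a_j$ are nondecreasing, each of the values $1,\dots,\tau-1$ occurs at most once, and $a_j=\tau$ only when $M_j=V$.

If $c$ general translates are dependent, then $a_{c-1}>0$. Hence $N=\sum_j(\tau-a_j)\le(c-1)\tau+\binom\tau2$, which proves (a). If $M_c\ne V$, then $a_c<\tau$. Hence $N\ge\dim M_{c+1}\ge(c+1)\tau-\binom\tau2$, which proves (b). ∎

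Next let $T'\subset E$ be subspaces with $\dim E/T'=2$. Write $T_\lambda$, $\lambda\in\mathbb P^1$, for the subspaces strictly between them. The following lemma is a symmetric case of Rado's theorem on independent transversals.

**Lemma 4.** *Let $Y$ be a fixed subspace. Suppose that for general $g\in G^c$ the sum $Y+\sum g_iT'$ is direct and $\sum g_iE=V$. Then, for general $(g,\lambda)\in G^c\times(\mathbb P^1)^c$, the sum*
$$S_\lambda=Y+g_1T_{\lambda_1}+\dots+g_cT_{\lambda_c}$$
*is direct or equals $V$.*

*Proof.* Suppose the sum is not direct. A nontrivial relation has, for some $i$, a component in $g_iT_{\lambda_i}\setminus g_iT'$. Therefore
$$g_iT_{\lambda_i}\subset Y+g_iT'+\sum_{l\ne i}g_lT_{\lambda_l}.$$
The parameter space is irreducible, so this holds generically for one $i$, and hence for every $i$ by symmetry. The right side does not depend on $\lambda_i$, so it contains $g_iE$. Thus $S_\lambda\supset\sum g_iE=V$. ∎

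**Definition.** An *$r$-pencil* for $X$ is a pair $T'\subset E$, of dimensions $rm-1$ and $rm+1$, such that for general $g\in G$:

* $gT'$ contains a tangent space of $X$;
* every $gT_\lambda$ is a limit, in the Grassmannian, of direct sums of $r$ tangent spaces of $X$.

**Proposition 5.** *Suppose $X$ has an $r$-pencil with $r\in\{2,3\}$, and put $t=rm$.*

1. *Let $k=rc+j$ with $0\le j<r$. If $c+j$ general translates of $T'$ are independent and $c$ general translates of $E$ span $V$, then $X$ is $k$-nondefective.*
2. *If $N\ge t\binom{t+1}2$, then $X$ is nondefective.*
3. *Suppose some functional vanishing on a tangent space $T_p$ has nondegenerate Hessian at $p$. Let $O\supset T_p$ be the second osculating space at $p$, and put $y=\dim O$. If $N\ge(y+t)t^2$, then $X$ is $k$-identifiable whenever $km<N$.*

*Proof.* (1) Choose $j$ general translates of $T'$ and a tangent space in each. Let $Y$ be the sum of these tangent spaces. Lemma 4 gives $\dim S_\lambda=\min(km,N)$. Replace each $g_iT_{\lambda_i}$ by a sufficiently close sum of $r$ tangent spaces. The dimension cannot drop, and we now have $k$ tangent spaces.

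(2) Let $k=rc+j$ be a critical value. Then
$$ct+jm<N+m,\qquad N<(c+1)t. \tag{1}$$
The second inequality gives $c\ge\binom{t+1}2$. Hence
$$(c+1)(t+1)-\binom{t+1}2>N,\qquad (c+1)(t-1)+\binom{t-1}2=ct+\binom t2-c<N. \tag{2}$$
By Lemma 3, $c$ general translates of $E$ span $V$, and $c+2$ general translates of $T'$ are independent. Apply part 1.

(3) It suffices to treat the largest $k$ with $km<N$, using the remark after Lemma 1. Write $k=1+j+rc$ with $0\le j<r$. Then $ct<N<(c+2)t$, so $c\ge(y+t)t-1$. This implies both inequalities in (2), as well as $(c+y+1)(t-1)<N$. By Lemma 3, the space $O$ and $c+j$ general translates of $T'$ are independent, and $c$ general translates of $E$ span $V$.

Let $Y$ be the sum of $T_p$ and of $j$ tangent spaces chosen as in part 1. For general $(g,\lambda)$, the sum $S_\lambda$ is direct by Lemma 4, since $km<N$. It contains no $g_iE$, because otherwise it would contain all of them by symmetry. Choose $s\in S_\lambda^\perp$ that is nonzero on every $g_iE$, and put
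$$W=\Big(Y+\sum_{i\le c} g_iT'\Big)^\perp .$$

Every $s'\in W$ near $s$ vanishes on exactly one member $g_iT_{\lambda_i'}$ of each pencil. Since $\lambda'$ is near $\lambda$, the sum $S_{\lambda'}$ is still direct. Moreover, $W$ restricts onto $(O/T_p)^*$ by the independence above. We can therefore choose $s'$ with nondegenerate Hessian at $p$.

Finally, replace each $g_iT_{\lambda'_i}$ by a nearby sum of $r$ tangent spaces. We obtain $k$ independent tangent spaces, including $T_p$, and a functional near $s'$ vanishing on all of them. Its Hessian at $p$ is nondegenerate, so Lemma 1 applies. ∎

## 4. Invariant varieties

**Lemma 6.** *A $G$-stable variety satisfying* (J) *has a $3$-pencil.*

*Proof.* Condition (J) is open, so we may assume that $\varphi(0)$ is a smooth point. Let $E$ be the span of the vectors in (J). Let $T'$ be the span of all of them except $\partial_a^3\varphi$ and $\partial_b^3\varphi$. Then $T'$ contains the tangent space at $\varphi(0)$.

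Fix $\lambda\ne0$. Choose a triangle in the $(a,b)$-plane, with vertices $Q_1,Q_2,Q_3$, whose cubic equation $\Delta$ has leading form $a^3-\lambda b^3$. Let $R_\varepsilon$ be the sum of the tangent spaces at the three points $\varphi(\varepsilon Q_i,0)$.

A polynomial of degree at most three that is singular at the $Q_i$ vanishes on the three sides, so it is a multiple of $\Delta$. Hence the nine functionals given by values and first derivatives at the $Q_i$ span the annihilator of $\Delta$ on this ten-dimensional space of polynomials.

Let $D=\sum_{i+j\le3}\gamma_{ij}\,\partial_a^i\partial_b^j|_0$ annihilate $\Delta$. Express $D$ as a combination of the nine functionals, and apply that combination to $\varphi(\varepsilon a,\varepsilon b,0)$. By Taylor's formula, $R_\varepsilon$ contains a vector
$$\sum \gamma_{ij}\,\varepsilon^{i+j}\,\partial_a^i\partial_b^j\varphi(0)+O(\varepsilon^4).$$
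We use the following choices of $D$:

* $\partial_a^i\partial_b^j$ with $i+j\le2$, corrected by a multiple of $\partial_a^3$ so that it annihilates $\Delta$;
* $\partial_a^2\partial_b$, $\ \partial_a\partial_b^2$ and $\lambda\partial_a^3+\partial_b^3$.

After rescaling, the resulting vectors converge to the corresponding nine derivatives of $\varphi$ at $0$.

The space $R_\varepsilon$ also contains the vectors $\partial_{w_l}\varphi(\varepsilon Q_i,0)$. Since the $Q_i$ are not collinear, suitable combinations of these converge to $\partial_{w_l}\varphi$, $\partial_a\partial_{w_l}\varphi$ and $\partial_b\partial_{w_l}\varphi$ at $0$.

These $3m$ limit vectors are independent. So $R_\varepsilon$ is a direct sum for small $\varepsilon\ne0$, and
$$R_\varepsilon\longrightarrow T'+\big\langle(\lambda\partial_a^3+\partial_b^3)\varphi(0)\big\rangle .$$
The set of limits is closed and $G$-stable, so it contains every $gT_\lambda$. ∎

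**Proof of Theorem B.** Apply Proposition 5 with $t=3m$. For $m\ge3$ we have $3m\binom{3m+1}2\le15m^3$, which proves part 1.

If the dual variety is a hypersurface, then a general tangent hyperplane has nondegenerate Hessian, by the computation of $\ker d\pi$ in Lemma 1 with $k=1$. Also $y\le\binom{m+1}2$, so $(y+t)t^2\le\frac92m^3(m+7)\le15m^4$. This proves part 2. ∎

**Proof of the Corollary.** In each case $X$ is invariant in an irreducible representation of a product of general linear groups. We verify (J).

*Powers of forms.* Take
$$\varphi=\Big(x_1^e+ax_2^e+bx_3^e+\sum w_lu_l\Big)^h,$$
where the $u_l$ are the remaining monomials of degree $e$. The vectors in (J) are nonzero multiples of distinct monomials.

In the other two cases, $V$ is a graded commutative algebra $A$, and $X$ is the closure of $\exp(A_1)$. Take $\varphi=\exp(au+bv+\cdots)$, where $u,v$ begin a basis of $A_1$. Then (J) amounts to two statements:

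* (i) the solutions $(\alpha,\beta)\in A_1^2$ of $u\alpha+v\beta=0$ are the multiples of $(v,-u)$;
* (ii) the elements $u^3,u^2v,uv^2,v^3$ are independent.

*Segre varieties.* Here $A=\bigotimes_{i=1}^q(\mathbb C\oplus L_i)$, with $L_i\neq0$ and $L_i^2=0$. Each tensor factor has dimension at most $m$. Thus $N\ge15m^3$ forces either $q\ge5$, or $q=4$ with every $\dim L_i\ge2$. Write $u=\sum u_i$ with $u_i\in L_i$, and similarly for $v,\alpha,\beta$. The equation in (i) reads
$$u_i\alpha_j+\alpha_iu_j+v_i\beta_j+\beta_iv_j=0\qquad(i\ne j). \tag{3}$$

Suppose $q=4$, and choose $u_i,v_i$ independent. Reducing (3) modulo $\langle u_i,v_i\rangle$ shows that $\alpha_i=a_iu_i+b_iv_i$ and $\beta_i=a_i'u_i+b_i'v_i$ for some scalars. Then (3) says
$$a_i+a_j=b_i'+b_j'=b_j+a_i'=0\qquad(i\ne j).$$
These equations give (i). The components in $L_1L_2L_3$ give (ii).

Suppose $q\ge5$. Choose $u_i\ne0$ and $v_i=\theta_iu_i$ with distinct scalars $\theta_i$. By (3), $\alpha_j+\theta_i\beta_j\in\mathbb Cu_j$ for all $i\ne j$. So $\alpha_j=a_ju_j$ and $\beta_j=b_ju_j$. Now (3) says that the quadratic form
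$$Q(z)=\Big(\sum z_i\Big)\Big(\sum a_iz_i\Big)+\Big(\sum\theta_iz_i\Big)\Big(\sum b_iz_i\Big)$$
is diagonal. This form vanishes on $K=\{\sum z_i=\sum\theta_iz_i=0\}$, and every triple of indices is the support of a vector in $K$. Pairing two such vectors whose supports meet only in $i$ shows that the $i$-th diagonal coefficient is zero. Thus $Q=0$, and unique factorization gives (i).

For (ii), the coefficient of $u_iu_ju_l$ in $(au+bv)^3$ is $6(a+\theta_ib)(a+\theta_jb)(a+\theta_lb)$. These products span all binary cubics.

*Grassmannians.* For $\mathrm{Gr}(q,n)$ with $q\le n/2$, take the commutative subalgebra
$$A=\bigoplus_j\Lambda^j\mathbb C^q\otimes\Lambda^j\mathbb C^{n-q}\subset\Lambda(\mathbb C^n).$$
Since $m\ge n$, the inequality $N\ge15m^3$ forces either $q\ge5$, or $q=4$ and $n\ge360$. Split $\mathbb C^{n-q}=W_1\oplus\dots\oplus W_q$ into nonzero spaces, each of dimension at least two if $q=4$. The spaces $L_i=e_i\wedge W_i$ generate a Segre algebra as above. Choose the same $u$ and $v$.

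Give $e_i$ weight $-\epsilon_i$ and $W_j$ weight $\epsilon_j$ in $\mathbb Z^q$. The equation $u\alpha+v\beta=0$ splits by weight, and weight zero is the Segre case. If $\alpha,\beta\in e_i\wedge W_j$ with $i\ne j$, the equation gives $u_l\alpha+v_l\beta=0$ for each $l\ne i,j$. For either choice of $u,v$, this forces $\alpha=\beta=0$. So (i) holds, and (ii) is inherited from the Segre algebra.

Finally, the dual of $\mathrm{Gr}(q,n)$ is a hypersurface for $3\le q\le n/2$ [La]. The dual of a Segre variety is a hypersurface under the stated condition on its factors [GKZ, Chapter 14]. ∎

## 5. Gaussian mixtures

Let $A=\mathbb C[x_1,\dots,x_n]/(x_1,\dots,x_n)^{d+1}$, with graded pieces $A_j$, and put $U=A_0\oplus A_1\oplus A_2$. Moment generating functions identify $\mathcal G_{n,d}$ with the closure of $\{e^p:p\in A_1\oplus A_2\}$. These points are smooth, and the tangent space at $e^p$ is $e^pU$.

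Let $P_j$ be the space of forms of degree $j$ in $x_0,\dots,x_n$. Identify $A$ with $V=P_d$ by sending $f\in A_j$ to $x_0^{d-j}f/(d-j)!$. For $\ell\in A_1$ and $f\in A_j$, this gives
$$e^\ell f\longmapsto (x_0+\ell)^{d-j}f/(d-j)!. \tag{4}$$

The group $G=\mathrm{GL}_{n+1}$ acts irreducibly on $V$, although it need not preserve $\mathcal G_{n,d}$. By (4), a general translate of $x_0^{d-2}P_2$ is the tangent space at a Gaussian with zero covariance. Its annihilator is the space of forms of degree $d$ with a triple point at a given point of $\mathbb P^n$.

### 5.1 Colliding two Gaussians

Assume $n\ge2$ and $d\ge4$, and put $t=2m=(n+1)(n+2)$. Define the monomial subspaces
$$\begin{aligned}
B&=x_0^{d-3}\langle x_0,x_1\rangle P_2,\\
T'&=B+x_0^{d-3}x_2^2\langle x_2,\dots,x_n\rangle+\langle x_0^{d-4}x_1^2x_2^2\rangle,\\
E&=T'+\langle x_0^{d-4}x_1^4,\ x_0^{d-4}x_2^4\rangle .
\end{aligned}$$
Their dimensions are $t-n-1$, $t-1$ and $t+1$.

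**Lemma 7.** *The pair $T'\subset E$ is a $2$-pencil for $\mathcal G_{n,d}$.*

*Proof.* The first condition holds because $T'\supset x_0^{d-2}P_2$.

Let $x,y\in A_1$ be independent, let $\kappa\neq0$, and put $w=\varepsilon x+\kappa\varepsilon^2y^2$. Then
$$e^wU+e^{-w}U=\cosh(w)\,(U+\psi U),$$
where $\cosh w\to1$ as $\varepsilon\to0$, and
$$\psi=\frac{\tanh w}{\varepsilon}=x+\kappa\varepsilon y^2-\frac{\varepsilon^2}3x^3-\kappa\varepsilon^3x^2y^2+O(\varepsilon^4).$$
Besides $U$, the space $U+\psi U$ contains the following elements, for all $f\in A_2$ and $z\in A_1$:
$$\begin{aligned}
\psi f&=xf+O(\varepsilon),\\
\psi z-xz&=\kappa\varepsilon\, y^2z+O(\varepsilon^2),\\
\psi\cdot(x-\kappa\varepsilon y^2)-x^2&=-\varepsilon^2\big(\kappa^2y^4+\tfrac13x^4\big)+O(\varepsilon^3),\\
\psi\cdot\big(1+\tfrac13\varepsilon^2x^2\big)-x-\kappa\varepsilon y^2&=-\tfrac23\kappa\varepsilon^3x^2y^2+O(\varepsilon^4).
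\end{aligned}$$
Put $\lambda=1/(3\kappa^2)$. The space
$$D_\lambda=U+xA_2+y^2A_1+\langle x^2y^2,\ y^4+\lambda x^4\rangle$$
has dimension $m+\binom{n+1}2+(n-1)+2=2m$. It is therefore the limit of $e^wU\oplus e^{-w}U$. Multiplying by $e^\ell$, we see that $e^\ell D_\lambda$ is a limit of direct sums of two tangent spaces for every $\ell\in A_1$.

Now let $T_\lambda=T'+\langle x_0^{d-4}(x_2^4+\lambda x_1^4)\rangle$. This space is stable under all the operators $x_0\partial_i$. Hence it is stable under the substitutions $x_0\mapsto\alpha_0x_0$ and $x_i\mapsto x_i+\alpha_ix_0$ for $i\ge1$.

A general $g\in G$ factors as $g'g''$, where $g''$ is such a substitution, $g'x_0=x_0+\ell$, and $g'$ preserves $A_1$. By (4), $gT_\lambda=e^\ell D_\lambda$ with $x=g'x_1$ and $y=g'x_2$. The members $\lambda=0,\infty$ of the pencil follow by taking limits. ∎

Proposition 5(2) now gives nondefectivity once $N$ exceeds roughly $n^6/2$. This is not enough for $d=6$, so we shorten the window for $T'$ and $E$.

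### 5.2 A shorter window

Put $B^+=B+\langle x_0^{d-4}x_1^4\rangle$, which has dimension $t-n$, and define
$$Z_1=x_0^{d-3}P_3,\qquad Z_2=x_0^{d-4}\langle x_0^2,x_0x_1,x_1^2\rangle P_2 .$$
We have $\dim Z_1=m(n+3)/3$ and $\dim Z_2=3m-2n-2$. For $n\ge4$, both are at least $t+n$.

**Lemma 8.** *Let $(C,T)$ be $(B,T')$ or $(B^+,E)$. Put $\rho=\dim T/C$, so that $\rho=n$ or $n+1$ respectively. Suppose that $c+1$ general translates of $C$ are independent, and that for each $i=1,2$, $c$ general translates of $Z_i$ span $V$.*

*If $h\le c$ and $h+1$ general translates of $T$ are dependent, then $\max(c,h+\rho)$ general translates of $T$ span $V$.*

*Proof.* The $h+1$ translates of $C$ are independent. So a relation among the translates of $T$ has a component outside the corresponding translate of $C$. By symmetry and translation, $T\cap(C+M_h)\supsetneq C$.

The $\rho+1$ numbers
$$\dim\big(T\cap(C+M_i)\big)-\dim C,\qquad h\le i\le h+\rho,$$
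are nondecreasing and lie between $1$ and $\rho$. Two consecutive ones are equal. By Lemma 2, there is an $i\le h+\rho-1$ with $T\cap\Phi_i(C)\supsetneq C$.

Let $H\subset G$ be the stabilizer of the flag $\langle x_0\rangle\subset\langle x_0,x_1\rangle$. It preserves $C$, and hence $\Phi_i(C)$. The diagonal torus lies in $H$ and also preserves $T$. So $\Phi_i(C)$ contains a monomial of $T\setminus C$, which must be one of
$$x_0^{d-3}x_2^2x_l\ \ (l\ge2),\qquad x_0^{d-4}x_2^4,\qquad x_0^{d-4}x_1^2x_2^2 .$$
Elements of $H$ can send $x_2,\dots,x_n$ to general linear forms while fixing $x_0$ and $x_1$. In the first two cases, the span of the orbit therefore contains $Z_1$. In the third case it contains $x_0^{d-4}x_1^2P_2$, which together with $B$ spans $Z_2$.

Thus $Z\subset C+M_i$ for one of $Z=Z_1,Z_2$. Take $l=\max(c,h+\rho)$, so that $l\ge i+1$. Then a general sum $g_1T+\dots+g_lT$ contains each of $g_1Z,\dots,g_lZ$. These span $V$, since $l\ge c$. ∎

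### 5.3 Proof of Theorem A

**The case $n\ge4$.** The hypothesis is $N\ge(n+1)t(t+1)$, which forces $d\ge4$. Let $k=2c+j$ be a critical value, with $j\in\{0,1\}$. By (1),
$$c\ge(n+1)(t+1). \tag{5}$$
Hence $cn\ge\binom{t+n}2$, because
$$2n(n+1)(t+1)-(t+n)(t+n-1)=n^4-7n^2-6n-2>0 .$$
Using (1) again, we obtain
$$c(t-n)+\binom{t-n}2<N,\qquad (c+1)(t+n)-\binom{t+n}2>N .$$
By Lemma 3(a), $c+1$ general translates of $B^+$ are independent, and so are those of $B$. By Lemma 3(b), applied to a subspace of dimension $t+n$, $c$ general translates of either $Z_i$ span $V$. So the hypotheses of Lemma 8 hold for both pairs.

By (1) and (5),
$$(c-n)(t+1)=(c+1)t+c-n-(n+1)t>N .$$
So $c-n$ translates of $E$ are dependent. Lemma 8, with $h=c-n-1$ and $\rho=n+1$, shows that $c$ general translates of $E$ span $V$.

Suppose that $c+j$ general translates of $T'$ were dependent. By Lemma 8, $c+j-1+n$ general translates would span $V$. But (1) and (5) give
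$$(c+j-1+n)(t-1)\le (c+j-1)t+nt-c<N+(j-1)m+nt-c<N,$$
a contradiction. So $c+j$ general translates of $T'$ are independent, and Proposition 5(1) proves $k$-nondefectivity.

The entries of the table are checked by substitution. To pass to larger $n$, put $u=1/(n+1)$. Increasing $n$ by one multiplies $N$ by $1+du$. It multiplies $(n+1)t(t+1)$ by at most $(1+u)(1+2u)^2$. This factor is at most $1+7u$ for $n\ge4$, and at most $1+6u$ for $n\ge8$.

**The cases $n\le3$.** The case $n=1$ is contained in Theorem C. Specializing all covariances to zero shows that $\mathcal G_{n,d}$ is $k$-nondefective whenever $k$ general triple points impose $\min(km,N)$ conditions on forms of degree $d$. We use two known results:

* In $\mathbb P^3$, this holds for all $k$ when $d\ge11$ [BBCS].
* In $\mathbb P^2$, it holds unless $(d,k)$ is $(3,2)$, $(4,2)$ or $(6,5)$ [H, CM].

Only these three plane cases remain. For $n=2$, the limit $D_\lambda$ in Lemma 7 has dimension $12$ and contains all polynomials of degree at most three. This settles $(4,2)$, and truncating to degree three settles $(3,2)$.

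For $(6,5)$, collide two of the Gaussians and give the other three zero covariance. A functional vanishing on the limit is a plane sextic with a quadruple point and three triple points in general position. By Bézout's theorem, it contains the three lines joining the quadruple point to the others. The residual cubic is singular at the three triple points, so it is a multiple of their triangle. It must also pass through the fourth point, so it is zero. Hence five general tangent spaces span $V$.

**Identifiability.** For $n=1$ use Theorem C. The case $k=1$ is trivial, and in the remaining cases $n\ge2$ and $d\ge4$.

The Hessian at $e^0$ of a functional $s\in U^\perp$ is the form $(f,f')\mapsto s(ff')$ on $A_1\oplus A_2$. On $A_4$, take $s$ to be expectation under the standard Gaussian. On $A_3$, put $s(x_i^3)=1$ and let $s$ vanish on the other monomials. The Hessian is then a real matrix
$$\begin{pmatrix}0&R^{\mathsf T}\\ R&Q\end{pmatrix},$$
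with $Q$ positive definite and $R$ injective. Its Schur complement $-R^{\mathsf T}Q^{-1}R$ is negative definite, so the Hessian is nondegenerate. In particular, the Gauss map of $\mathcal G_{n,d}$ is generically finite.

Massarenti and Mella [MM, Theorem 1.5] proved that an irreducible nondegenerate variety with generically finite Gauss map is $k$-identifiable if it is $(k+1)$-nondefective and $(k+1)m\le N$. This gives the first identifiability statement.

The second osculating space at $e^0$ is $A_0\oplus\dots\oplus A_4$, of dimension $y=\binom{n+4}4$. The inequality $(y+t)t^2\le3m^4$ reduces to $7n^2+13n\ge54$, which holds for $n\ge2$. Proposition 5(3) gives the last statement. ∎
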